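\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\Orb}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\Isom}{\operatorname{Isom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Optimal convergence rates for Iwasawa continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rate of convergence, Iwasawa continued fractions, Heisenberg group, quaternions, octonions}

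\begin{document}

\begin{abstract}
We show that continued fractions in Euclidean space with a discrete modular group and remainders in the open unit ball converge with error $O(1/n)$, uniformly in the point and in the choice of digits. This rate is optimal, and it applies to every discrete ring of complex numbers, quaternions, or octonions. In the other Iwasawa spaces discreteness still implies convergence, but the convergence can be arbitrarily slow. Without discreteness, convergence is guaranteed exactly up to radius $1/\sqrt2$, and even a nearest-point algorithm can diverge.
\end{abstract}

\maketitle

\section{Introduction}

A continued fraction (CF) for a number $x_0$ is produced by repeatedly inverting and subtracting a digit, $x_n=x_{n-1}^{-1}-a_n$, in such a way that the remainders $x_n$ stay in the open unit ball. There are usually several digits to choose from at each step. We ask whether all of these choices lead to convergents that approach $x_0$, and if so, how quickly.

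For real integer digits, convergence goes back to Tietze \cite{Tietze}. Dani and Nogueira \cite{DN} treated Gaussian integers, and Dani and Sahasrabudhe \cite{DS} gave a short argument for discrete subrings of $\CC$. Criteria stated in terms of the digits alone have recently been studied by Short, Stanier, van Son, and Zabolotskii \cite{SSSZ}. In higher dimensions, Lukyanenko and Vandehey introduced Heisenberg and Iwasawa CFs \cite{LV15,LV22}. They proved convergence for algorithms that have a discrete modular group and are \emph{proper}, meaning that the remainders stay a fixed distance inside the unit sphere. In that case the error decays exponentially.

The work closest to ours is their paper \cite{LV} on improper CFs. Its main theorem gives convergence under an integrality condition together with one of two further hypotheses: either only finitely many boundary points on the unit sphere can return to it, or the space is Euclidean and a sphere-normalizing condition holds. It gives no rate. We remove both hypotheses, weaken integrality to discreteness, and determine the best general rate in every Iwasawa space. We also show that discreteness cannot be dropped. For division algebras the result is as follows.

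\begin{thm}\label{thm:DA}
Let $\Zee\ne\{0\}$ be a discrete subring of the reals, complex numbers, quaternions, or octonions. There is a constant $C=C(\Zee)$ with the following property. If $a_n\in\Zee$, $x_n=x_{n-1}^{-1}-a_n$, and $0<|x_n|<1$ for all $n\geq0$, then
\[
\left|x_0-\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_n}}}\right|\le\frac Cn\qquad(n\ge1).
\]
For each individual expansion the error is $o(1/n)$.
\end{thm}

The ring need not contain $1$ or be closed under conjugation. Theorem \ref{thm:DA} is a special case of our Main Theorem \ref{thm:main}.

\subsection{An outline of the method}\label{sec:outline}

Write $T_ax=x^{-1}-a$, let $d$ denote distance, and put
\begin{equation}\label{eq:notation}
M_n=T_{a_1}^{-1}\cdots T_{a_n}^{-1},\qquad c_n=M_n\infty,\qquad
\Pi_n=\prod_{i<n}|x_i|,\qquad q_n=\frac{\Pi_n}{d(x_0,c_n)}.
\end{equation}
Thus $c_0=\infty$, $q_0=0$, and the $n$th convergent is $M_n0=c_{n+1}$. Over $\CC$, the number $q_n$ is the modulus of the denominator of $c_n$. The proof rests on three lemmas. In the first and third, the constants do not depend on the expansion.

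\begin{lemma}\label{lemma:q}
There is $\kappa>0$ such that $q_n\ge\kappa$ for all $n\ge1$. Moreover, $q_n\to\infty$.
\end{lemma}

This already gives convergence, and it is the easy step. Since $\Pi_n$ strictly decreases, no convergent can recur. This observation is due to Dani and Sahasrabudhe in the complex case \cite[Proposition 2.2]{DS}. In Section \ref{sec:q} we express it through chains of tangent horoballs, a picture that goes back to Ford; see Beardon and Short \cite{BS}.

A rate is harder to obtain, because $\Pi_n$ can stay close to $1$ for arbitrarily long. During such a stretch the expansion follows that of a parabolic fixed point. When that point is moved to infinity, the convergents become a walk on a periodic set which approaches a distant target. We need to know that such a walk cannot come back near its starting point.

\begin{lemma}\label{lemma:descent}
Let $Y\subset\R^D$ be a finite union of orbits of a discrete group of isometries, and let $B,b>0$. There is $c>0$ with the following property. Suppose that $z_0,\dots,z_n\in Y$ are distinct, that $|z_{i+1}-z_i|\le B$ for all $i$, and that for some $\xi\in\R^D$ the inequality $|z_{i+1}-\xi|\le|z_i-\xi|$ holds for all but at most $b$ indices. Then $|z_n-z_0|\ge cn$.
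\end{lemma}

Curves with decreasing distance to a point and finitely many directions were studied by Kirchheim, Kopeck\'a, and M\"uller \cite{KKM}. Here the group may contain irrational screw motions, so there may be infinitely many directions. Our proof, in Section \ref{sec:descent}, uses invariant measures on sequences of steps.

The last lemma says that every expansion begins with a block in which the denominators grow at least linearly, and at the end of which $\Pi$ has dropped in proportion to the time spent.

\begin{lemma}\label{lemma:block}
There are $C>0$ and $\lambda<1$ such that every expansion has an index $m\ge1$ with
\[
\Pi_m\le\lambda,\qquad m\le C/\Pi_m,\qquad q_i\ge i/C\quad(0\le i<m).
\]
\end{lemma}

We prove this in Section \ref{sec:block} and deduce the rate by concatenating blocks. The idea that remainders near the sphere follow, and are repelled by, a finite set comes from \cite{DN} and \cite{LV}. We show that discreteness always provides such a set. The arguments use compactness, and we do not compute the constants.

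\subsection{General setting}\label{sec:setting}

We use the framework of \cite{LV22,LV}. For $k=\R$, $\CC$, or the quaternions, let
\[
X=\X^D_k=\{(u,v)\in k^D\times k:|u|^2=2\Re v\},
\]
with group law $(u,v)*(u',v')=(u+u',v+\bar u\cdot u'+v')$, gauge $|(u,v)|=|v|^{1/2}$, and metric $d(x,y)=|x^{-1}*y|$. For $k=\R$ this is Euclidean $\R^D$, and for $k=\CC$ it is a Heisenberg group. The unit sphere is denoted by $\Sph$.

An \emph{inversion} $\iota$ is the map $\iota_0(u,v)=(-uv^{-1},v^{-1})$ followed by an isometry fixing $0$. It exchanges $0$ and $\infty$ and satisfies
\begin{equation}\label{eq:inversion}
|\iota x|=|x|^{-1},\qquad d(\iota x,\iota y)=\frac{d(x,y)}{|x||y|}.
\end{equation}
The digits lie in a group $\Zee\subset\Isom(X)$, and $T_a=a^{-1}\iota$. An \emph{expansion} of $x_0$ is a sequence of digits such that the points $x_n=T_{a_n}\cdots T_{a_1}x_0$ satisfy $0<|x_n|<1$ for all $n\geq0$. We keep the notation \eqref{eq:notation}.

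The \emph{modular group} $\Mod=\langle\Zee,\iota\rangle$ acts by isometries on the hyperbolic space with boundary $X\cup\{\infty\}$. Its elements are represented by matrices, with $(u,v)$ corresponding to the null vector $(1,u,v)$ of a Hermitian form. The CF is \emph{integral} if the first and last entries of all the vectors $M(1,0,0)$, $M\in\Mod$, lie in one discrete subring of $k$.

\begin{defi}
The CF is \emph{discrete} if $\Mod$ is discrete and $\Zee$ contains a translation by a non-trivial central element of $X$.
\end{defi}

The second requirement is automatic when $\Zee$ is a lattice, by the Bieberbach--Auslander theorem \cite{Aus}. Integral CFs with a lattice of digits are discrete, and so are the CFs in Theorem \ref{thm:DA}; see Lemma \ref{lemma:integral}.

\begin{thm}[Main Theorem]\label{thm:main}
Consider a discrete Iwasawa CF on $X=\X^D_k$.
\begin{enumerate}
\item Every expansion converges: $M_n0\to x_0$.
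\item If $k=\R$, there is $C=C(\Zee,\iota)$ such that every expansion satisfies
\[
d(x_0,M_n0)\le C/n\qquad(n\ge1).
\]
Furthermore, $n\,d(x_0,M_n0)\to0$ for each expansion.
\end{enumerate}
\end{thm}

We prove Lemma \ref{lemma:q} for all discrete CFs, and Lemma \ref{lemma:block} for all discrete CFs on $\R^D$. Neither conclusion of the theorem can be improved, in any of the spaces. By the \emph{standard CF} on $\X^D_k$ we mean the integral CF with inversion $\iota_0$ whose digits are the translations by $\Z^D\subset\R^D$ if $k=\R$, and by the points with Gaussian or Lipschitz integer coordinates otherwise.

\begin{thm}\label{thm:sharp}
Let $\psi(n)$ be any positive sequence tending to $0$. The standard CF on $\X^D_k$ has an expansion such that, for infinitely many $n$,
\[
d(x_0,M_n0)\ge\begin{cases}\psi(n)/n&\text{if }k=\R,\\ \psi(n)&\text{if }k\ne\R.\end{cases}
\]
\end{thm}

One might hope that $|x_n|<1$ suffices for convergence with no assumption on $\Mod$. This is false, and there is an exact threshold.

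\begin{thm}\label{thm:nondiscrete}
\leavevmode
\begin{enumerate}
\item In any Iwasawa space, with any inversion and any isometries as digits, an expansion with $|x_n|\le1/\sqrt2$ for all $n$ converges to $x_0$.
\item For each $r>1/\sqrt2$ there is a lattice in $\R$ for which the CF with $\iota x=-1/x$ has a divergent expansion with $|x_n|<r$ for all $n$.
\item There is a lattice in $\CC$ of covering radius less than $1$ for which the nearest-point algorithm with $\iota x=1/x$ produces a divergent expansion.
\end{enumerate}
\end{thm}

We will use three standard facts about discrete groups; see \cite[\S\S5.4--5.5]{Rat} and \cite{BGS}.
\begin{itemize}
\item[(F1)] (Bieberbach) A discrete group of isometries of $\R^D$ preserves an affine subspace on which a subgroup of finite index acts faithfully by translations. In particular, if the group is infinite then it has an element without fixed points.
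\item[(F2)] In a discrete group of hyperbolic isometries, a parabolic element and a loxodromic element have no common fixed point.
\item[(F3)] (Margulis) Each hyperbolic space has a constant $\epsilon_0>0$ such that two parabolic elements of a discrete group which move a common point by less than $\epsilon_0$ have the same fixed point.
\end{itemize}

\subsection{Examples}

\begin{example}
Theorem \ref{thm:DA} gives the uniform rate $O(1/n)$ for the J.~Hurwitz and chevron algorithms with $\iota x=1/x$, and for the improper quaternionic and octonionic algorithms described in \cite{LV}. Theorem \ref{thm:main} gives the same rate for the standard CF on $\R^D$, however the digits are selected.
\end{example}

\begin{example}
For $\Zee=2\cos(\pi/p)\Z$, $p\geq3$, and $\iota x=-1/x$, the modular group is a Hecke group. These CFs are discrete, although already for $p=5$ they are not integral. All of their expansions therefore converge at rate $O(1/n)$.
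\end{example}

\begin{example}
For the standard Heisenberg CF we may choose, at each step, any digit that leaves the remainder in the open unit ball. Neither of the two hypotheses of \cite{LV} holds here. All of the resulting expansions converge, but by Theorem \ref{thm:sharp} they do not converge uniformly.
\end{example}

\section{Proof of Lemma \ref{lemma:q}}\label{sec:q}

\subsection{Horoballs as functions}\label{sec:horoballs}

This subsection does not use discreteness. Let $\mathcal H$ consist of the functions $h=q\,d(\cdot,c)$ on $X$, with $q>0$ and \emph{center} $c\in X$, together with the positive constants $h=q$, whose center is $\infty$. Define $[h,h']$ to be $qq'd(c,c')$ if both centers are finite, $qq'$ if exactly one is finite, and $0$ if neither is.

If $M$ is a composition of isometries and inversions, then by \eqref{eq:inversion} its metric derivative $|M'|$ satisfies
\begin{equation}\label{eq:mvt}
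d(Mx,My)=|M'(x)|^{1/2}|M'(y)|^{1/2}d(x,y).
\end{equation}
Define $Mh$ by $(Mh)(Mx)=|M'(x)|^{1/2}h(x)$, extended by continuity. An isometry moves the center and preserves $q$. An inversion sends $q\,d(\cdot,c)$ to $q|c|\,d(\cdot,\iota c)$ for $c\neq0$, and exchanges $q$ with $q|\cdot|$. We thus have an action on $\mathcal H$ that moves centers in the usual way and preserves the bracket. Geometrically, $\mathcal H$ is the space of horoballs, and $\log[h,h']$ is a positive multiple of the signed distance between two of them, as for Penner's lambda lengths \cite{Pen}.

For $s\in X$ let $J_sx=\iota(s^{-1}*x)$, so that $J_ss=\infty$ and $J_s\infty=0$. If $h,h'$ have centers $c,c'\ne s$, and $x\in X\setminus\{s\}$, then \eqref{eq:inversion} gives
\begin{equation}\label{eq:J}
d(J_sc,J_sc')=\frac{[h,h']}{h(s)h'(s)},\qquad d(J_sc,J_sx)=\frac{h(x)}{h(s)\,d(x,s)}.
\end{equation}

Given a sequence of digits, put $h_n=M_n\one$, where $\one$ is the constant function. Its center is $c_n$, and $[h_n,h_{n+1}]=[\one,|\cdot|]=1$. By the chain rule,
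\[
h_n(x)=\prod_{i<n}|M_i^{-1}x|
\]
whenever the factors are finite. Hence $h_n(x_0)=\Pi_n$ and $[h_0,h_n]=q_n$. The quantity
\begin{equation}\label{eq:rho}
\rho(i,j):=d(J_{x_0}c_i,J_{x_0}c_j)=\frac{[h_i,h_j]}{\Pi_i\Pi_j}
\end{equation}
satisfies the triangle inequality, and
\begin{equation}\label{eq:rho2}
\rho(i,i+1)=\frac1{\Pi_i\Pi_{i+1}},\qquad\rho(0,n)=\frac1{d(x_0,c_n)}.
\end{equation}
Passing to the tail that starts at $x_m$ preserves the brackets and divides each $\Pi_i$ by $\Pi_m$.

\subsection{Separation}

Let $\Orb=\Mod\one\subset\mathcal H$. We say that $\Orb$ is \emph{separated} if there is $\kappa>0$ with $[h,h']\ge\kappa$ for all distinct $h,h'\in\Orb$. To verify this, it suffices to bound $[\one,h]$ below for non-constant $h\in\Orb$. Indeed, if $M\one$ is a constant $t$, then $\iota M^j\one=t^j|\cdot|$ for all $j\in\Z$, and the bound forces $t=1$.

\begin{lemma}\label{lemma:separated}
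For a discrete CF, $\Orb$ is separated.
\end{lemma}

\begin{proof}
This is the familiar disjointness of Ford horoballs; cf.~\cite[\S4]{LV22}. A central translation $\gamma\in\Zee$ moves all points of some horoball $H$ at $\infty$ by less than $\epsilon_0$. Applying (F3) to $\gamma$ and $M\gamma M^{-1}$ shows that $H\cap MH=\emptyset$ whenever $M\in\Mod$ and $M\infty\ne\infty$. This bounds $[\one,M\one]$ below.
\end{proof}

\begin{lemma}\label{lemma:integral}
An integral CF whose digits form a lattice is discrete. So are the CFs of Theorem \ref{thm:DA}.
\end{lemma}

\begin{proof}
We first check separation. A null vector $w$ determines the member $(u,v)\mapsto|\langle(1,u,v),w\rangle|^{1/2}$ of $\mathcal H$, equivariantly, and its bracket with $\one$ is $|w_1|^{1/2}$. The vector $(1,0,0)$ corresponds to $|\cdot|\in\Orb$. Non-zero elements of a discrete ring have modulus at least $1$, so $\Orb$ is separated in the integral case.

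In the setting of Theorem \ref{thm:DA}, every member of $\Orb$ has the form $|xQ-P|$, with one of $P,Q$ in $\Zee$ and the other in $1+\Zee$. This holds for $\one$. A translation replaces $P$ by $P+aQ$, and the inversion exchanges $P$ and $Q$, since $x(x^{-1}Q)=Q$ even for octonions. The bracket with $\one$ is $|Q|$, whose non-zero values are bounded below.

Now suppose that $g_j\in\Mod$ tends to the identity. For each $h\in\Orb$ we have $[g_jh,h]\to0$, so eventually $g_jh=h$. Thus $g_j$ is eventually an isometry of $X$ fixing any prescribed finite subset of the orbit $\Zee0$. If $\Zee$ is a lattice, this makes $g_j$ the identity, because isometries fixing $0$ are linear in the coordinates $(u,\Im v)$ and the orbit spans. In the ring case, $g_j$ eventually fixes the real span $S$ of $\Zee$ pointwise. We have $1\in S$, because $a^2-2\Re(a)a=-|a|^2$. All generators of $\Mod$ therefore commute with the orthogonal group of $S^\perp$. So $g_j$ acts on $S^\perp$ by $\pm1$, and again it is eventually the identity.
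\end{proof}

\subsection{Growth of denominators}

We will also need sequences that touch the sphere.

\begin{defi}
A \emph{weak expansion} is a finite or infinite sequence $x_0,x_1,\dots$ in the closed unit ball, with digits satisfying $x_i=T_{a_i}x_{i-1}$, such that $h_0,h_1,\dots$ are distinct.
\end{defi}

Only the last term of a weak expansion can be $0$, and any block of consecutive terms is again a weak expansion. Every expansion is a weak expansion, since $h_n(x_0)=\Pi_n$ strictly decreases. The next statement therefore contains Lemma \ref{lemma:q} and Theorem \ref{thm:main}(1).

\begin{lemma}\label{lemma:weak}
For a discrete CF, every infinite weak expansion satisfies $q_n\ge\kappa$ for $n\ge1$, $q_n\to\infty$, and $c_n\to x_0$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{lemma:separated}. It gives $d(x_0,c_n)\le1/q_n\le1/\kappa$. The centers $c_n$ with $n\geq1$ and $q_n\le T$ thus lie in a fixed ball and are at least $\kappa/T^2$ apart. There are only finitely many of them, so $q_n\to\infty$.
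\end{proof}

\section{Proof of Lemma \ref{lemma:descent}}\label{sec:descent}

Rescale so that $B=1$. A sequence $z_0,\dots,z_n$ as in the lemma, together with its target $\xi$, will be called a \emph{descent} of length $n$. The at most $b$ steps that increase the distance to $\xi$ are \emph{exceptional}. Write $y_i=\xi-z_i$, and let $\pi_U$ denote orthogonal projection onto a subspace $U$.

By (F1), after moving the origin and passing to a subgroup of finite index, we may assume that the group acts by translations on a linear subspace $V$. Its linear parts lie in the compact group $K$ of orthogonal maps fixing $V$ pointwise. The set $Y$ is uniformly discrete and lies within bounded distance of $V$. For each $N$, the $N$-tuples of consecutive steps $z_{i+1}-z_i$ of descents lie in finitely many $K$-orbits, since the initial point can be moved to one of finitely many representatives.

\subsection{Drift}

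Let $\Omega$ be the compact space of sequences $\omega=(\omega_0,\omega_1,\dots)$ in the closed unit ball. For an index $i$ of a descent, let $\omega^i\in\Omega$ list the steps starting from $z_i$, stopping just before the next exceptional step or at the end of the descent, and followed by zeros.

Call $\omega\in\Omega$ \emph{regular} if it has no zero entry and the empirical distributions of $\omega_0,\omega_1,\dots$ converge to a measure $\nu$ whose support contains every $\omega_i$. For regular $\omega$ put
\[
\tau(\omega)=\lim_{n\to\infty}\frac1n\sum_{i<n}\omega_i=\int e\,d\nu(e),\qquad
U(\omega)=V\cap\operatorname{span}\{\omega_i\}.
\]

\begin{lemma}\label{lemma:drift}
Take a sequence of descents, each with a marked index $i$, and suppose that $\omega^i$ converges to a regular $\omega$. Then $\tau(\omega)\in U(\omega)$, and $U(\omega)$ belongs to a countable family depending only on $Y$ and $V$. Along the sequence,
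\[
\langle y_i,\tau(\omega)\rangle\to+\infty,\qquad|\pi_{U(\omega)}y_i|=O\bigl(\langle y_i,\tau(\omega)\rangle\bigr).
\]
\end{lemma}

\begin{proof}
For fixed $N$, the first $N$ entries of $\omega^i$ eventually lie in a finite union of compact $K$-orbits, and hence eventually in the orbit of $(\omega_0,\dots,\omega_{N-1})$. We may therefore choose $N\to\infty$ and $A\in K$ along the sequence so that $A$ maps the first $N$ entries of $\omega^i$ exactly to those of $\omega$.

It follows that the points $w_j=\omega_0+\dots+\omega_{j-1}$ are uniformly separated and stay within bounded distance of $V$. Thus $\tau=\tau(\omega)$ lies in $U(\omega)$. The space $L=\operatorname{span}\{\omega_j\}$ is spanned by a finite prefix of $\omega$, which lies in one of countably many $K$-orbits. Since $K$ does not change $V\cap L$, countability follows.

Put $y=\pi_LAy_i$. Then $\langle y,\tau\rangle=\langle y_i,\tau\rangle$ and $\pi_{U(\omega)}y=\pi_{U(\omega)}y_i$. By Pythagoras, $|w_j-y|$ is non-increasing for $0\le j\le N$. The separated points $w_0=0,\dots,w_N$ thus lie in a ball of radius $|y|$, so $|y|\to\infty$.

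Let $\theta\in L$ be any limit point of $y/|y|$. The inequalities $|w_{j+1}-y|\le|w_j-y|$ give $\langle\theta,\omega_j\rangle\ge0$ for every $j$. At least one of these is strict, because the $\omega_j$ span $L$. By regularity, $\langle\theta,\cdot\rangle$ is non-negative and not identically zero on the support of $\nu$, so $\langle\theta,\tau\rangle>0$. Hence $\liminf\langle y,\tau\rangle/|y|>0$, which proves both estimates.
\end{proof}

The \emph{empirical measure} of a descent is $\frac1n\sum_{i<n}\delta_{\omega^i}$. Suppose that the lengths of a sequence of descents tend to infinity and that their empirical measures converge weakly to $\mu$. Then $\mu$ is shift-invariant and almost surely has no zero entries. By ergodic decomposition and Birkhoff's theorem, $\mu$-almost every $\omega$ is regular. Also
\begin{equation}\label{eq:meandrift}
\frac{z_n-z_0}n\to\int\omega_0\,d\mu=\int\tau\,d\mu.
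\end{equation}
Each point in the support of a weak limit is a limit of points in the supports of the approximating measures. Lemma \ref{lemma:drift} therefore applies to $\mu$-almost every $\omega$, with suitable marked indices.

For a subspace $W\subset V$, call such a sequence a \emph{$W$-sequence} if $\tau\in W$ almost everywhere. This always holds for $W=V$. Call the sequence \emph{null} if the limit \eqref{eq:meandrift} is $0$.

\subsection{Ruling out null sequences}

Suppose that Lemma \ref{lemma:descent} fails. Then there are descents with $|z_n-z_0|/n\to0$. Their lengths tend to infinity because $Y$ is uniformly discrete, so a subsequence is a null $V$-sequence. Choose $W$ of least dimension such that a null $W$-sequence exists, and fix one, with limit measure $\mu$. Put $r_i=|\pi_Wy_i|$. We pass to subsequences freely.

\smallskip
\emph{Step 1: for each $T$, the proportion of indices with $r_i\le T$ tends to $0$.}
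Otherwise, the corresponding parts of the empirical measures have a non-zero limit dominated by $\mu$. A typical point $\omega$ for that limit is regular, has $\tau(\omega)\in W$, and is a limit of sequences $\omega^i$ with $r_i\le T$. Then $\langle y_i,\tau(\omega)\rangle\le T$, contradicting Lemma \ref{lemma:drift}.

\smallskip
\emph{Step 2: no null $W$-sequence admits scale factors $\sigma>0$, one for each descent, such that $\pi_Wy_i/\sigma$ converges uniformly in $i$ to a vector $p\ne0$.}
For such a sequence, Lemma \ref{lemma:drift} gives $\langle p,\tau\rangle\ge0$ almost everywhere. Since $\tau$ has mean zero, $\tau\in W\cap p^\perp$ almost everywhere, contradicting minimality.

In particular, $r_0/n$ is bounded for our fixed sequence, as otherwise we could take $\sigma=r_0$. So $r_i+1\le C_0n$ for all $i$ and some constant $C_0$.

\smallskip
\emph{Step 3: there is a $W$-sequence, with lengths $m\to\infty$, for which}
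\begin{equation}\label{eq:zoom}
0<\lim\frac{r_0}m\le\lim\frac{r_m}m<\infty.
\end{equation}
Cut each descent of the fixed sequence into consecutive pieces. The piece starting at $i$ has length $m=\lfloor r_i/2\rfloor+1$, except that the last piece may be shorter. Choose a piece at random, with probability $m/n$, and record its empirical measure along with the numbers
\[
\frac1m,\qquad\frac m{r_i+1},\qquad\frac{r_{i+m}-r_i}m.
\]
These data lie in a compact metric space, so we may assume that they converge in law to a random quadruple $(\mu',\alpha,\beta,\gamma)$.

A piece of length at most $T$, other than the last, has $r_j<3T$ throughout. Step 1 thus gives $\alpha=0$ almost surely. Truncation at the ends of pieces is therefore negligible, and the expectation of $\mu'$ is $\mu$. Hence, almost surely, $\tau\in W$ holds $\mu'$-almost everywhere. Next, every piece other than the last has $m/(r_i+1)\ge1/3$. If the last has $m/(r_i+1)<\epsilon$, then it is chosen with probability at most $C_0\epsilon$. So $\beta>0$ almost surely. Finally, $\gamma$ has expectation $\lim(r_n-r_0)/n=0$, so $\gamma\ge0$ with positive probability.

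Some point in the support of the limit law has all four properties. Pieces whose data converge to that point form the required sequence.

\smallskip
\emph{Step 4: the sequence from Step 3 contradicts Step 2.}
By Arzel\`a--Ascoli, the maps $t\mapsto\pi_Wy_{\lfloor tm\rfloor}/m$ converge uniformly to a Lipschitz curve $p:[0,1]\to W$. By \eqref{eq:zoom}, $0<|p(0)|\le|p(1)|$. Let $\hat\mu$ be a limit of the laws of $(i/m,\omega^i)$, where $i$ is chosen uniformly. Its marginals are Lebesgue measure and the limit measure of the sequence, and it is invariant under the shift in $\omega$. For continuous $\phi:[0,1]\to W$ we obtain
\begin{equation}\label{eq:velocity}
\int_0^1\langle\phi,p'\rangle\,dt=-\int\langle\phi(t),\omega_0\rangle\,d\hat\mu=-\int\langle\phi(t),\tau(\omega)\rangle\,d\hat\mu.
\end{equation}
This extends to bounded Borel $\phi$ by approximation.

By Lemma \ref{lemma:drift}, for $\hat\mu$-almost every $(t,\omega)$ we have $\langle p(t),\tau(\omega)\rangle\ge0$, with equality only if $p(t)\perp U(\omega)\cap W$. Taking $\phi=p$ in \eqref{eq:velocity} and using $|p(1)|\ge|p(0)|$, we see that equality holds almost everywhere.

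The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Apply this to $\pi_{U\cap W}p$, for each of the countably many possible $U$. We find that, $\hat\mu$-almost everywhere, $p'(t)$ is orthogonal to $U(\omega)\cap W$, and so to $\tau(\omega)$. Taking $\phi=p'$ now shows that $p$ is constant. Taking $\phi$ constant shows that the sequence is null. This contradicts Step 2 with $\sigma=m$, and proves Lemma \ref{lemma:descent}.\qed

\section{Proof of Lemma \ref{lemma:block}}\label{sec:block}

Fix a discrete CF on $\R^D$. All constants in this section depend only on $\Zee$ and $\iota$, unless stated otherwise.

\subsection{Runs near the sphere}

Given $\eta\in(0,1/2)$, a \emph{run} of length $n$ is a weak expansion $x_0,\dots,x_n$ with $|x_i|>1-\eta$ for every $i$.

\begin{lemma}\label{lemma:runs}
There are $\eta$, $N\geq1$, and a finite set $F\subset\Sph$ of parabolic fixed points of $\Mod$ with the following property. For each run of length $n\ge N$ there is a point $s$ with $M_i^{-1}s\in F$ for $0\le i\le n$.
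\end{lemma}

\begin{proof}
The digits of a run satisfy $|a_i0|\le|\iota x_{i-1}|+|x_i|\le3$, so they come from a finite alphabet. Call a word $w=a_1\cdots a_n$ in this alphabet \emph{simple} if $h_0,\dots,h_n$ are distinct, and put
\[
Z(w)=\{s:M_i^{-1}s\in\Sph\text{ for }0\le i\le n\}.
\]
This is the intersection of $\Sph$ with an affine subspace, or is empty.

We claim that there is $N_0$ such that $Z(w)$ has at most one point whenever $w$ is simple of length at least $N_0$. If not, K\"onig's lemma gives an infinite simple word all of whose prefixes have $\#Z(w)\ge2$. These sets decrease, so they stabilize by dimension. Two different points then have infinite weak expansions with the same digits, contradicting Lemma \ref{lemma:weak}.

There are finitely many words of length $N_0+1$. By compactness, we can choose $\eta$ so small that every such word occurring in a run has $Z(w)\ne\emptyset$. In a run of length $n>N_0$ we then have $Z(a_{j+1}\cdots a_{j+N_0+1})=\{s_j\}$ for $0\le j<n-N_0$. Consecutive windows overlap in a simple word of length $N_0$, so $s_{j+1}=T_{a_{j+1}}s_j$. Hence $s=s_0$ lies in $Z(a_1\cdots a_n)$. Each point $M_i^{-1}s$ is determined by a word of length $N_0+1$ and a position in that word, so all these points belong to a fixed finite set $F_0\subset\Sph$.

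Let $G_s$ be the group of $g\in\Mod$ with $gs=s$ and $|g'(s)|=1$. If $M_i^{-1}s=M_j^{-1}s$, then $M_iM_j^{-1}\in G_s$. The $M_i$ are distinct, so $\#G_s\ge n/\#F_0$. Since $F_0$ is finite, we can choose $N>N_0$ so that $n\ge N$ forces $G_s$ to be infinite. Now $J_sG_sJ_s^{-1}$ is a discrete group of Euclidean isometries. By (F1), $s$ is a parabolic fixed point, and hence so is each $M_i^{-1}s$. Take $F$ to be the set of parabolic fixed points in $F_0$.
\end{proof}

Fix these $\eta$, $N$, and $F$. If $F$ is empty, we set $d(x,F)=\infty$.

\begin{cor}\label{cor:runs}
Let $L\ge N$.
\begin{enumerate}
\item A run $x_0,\dots,x_n$ with $d(x_0,F)\ge1/L$ has $\Pi_n^2\rho(0,n)\le2L$, and $n$ is bounded in terms of $L$.
\item A weak expansion $x_0,\dots,x_m$ with $d(x_i,F)\ge1/L$ for $0<i<m$ has $\Pi_m^2\rho(0,m)\le4L/\eta$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{eq:rho2} we have $\Pi_n^2\rho(0,n)\le n$, which suffices if $n<N$. Otherwise take $s$ from Lemma \ref{lemma:runs}, so that $h_i(s)=1$ for all $i\leq n$. By \eqref{eq:J}, the points $J_sc_i$ are $\kappa$-separated and lie within $L$ of $J_sx_0$. This bounds $n$, and gives $\Pi_n^2\rho(0,n)\le q_n=|J_sc_n-J_sc_0|\le2L$.

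(2) Let $0=i_0<\dots<i_p=m$ list $0$, $m$, and the intermediate indices with $|x_i|\le1-\eta$. The terms strictly between two consecutive listed indices form a run, if there are any. Part (1) and \eqref{eq:rho2} give $\Pi_{i_l}^2\rho(i_{l-1},i_l)\le2L+2\le4L$. Since $\Pi_m\le(1-\eta)^{p-l}\Pi_{i_l}$ for $l\ge1$, summing over $l$ proves the claim.
\end{proof}

\subsection{Expansions of parabolic points}

For proper algorithms, parabolic fixed points have finite expansions \cite{LV26}. This fails in the improper case, and we use the following substitute.

\begin{lemma}\label{lemma:finite}
The set $F^*$ of all terms of weak expansions that start in $F$ is finite.
\end{lemma}

\begin{proof}
Let $\theta>0$. For each $s\in F$, take a parabolic element of $\Mod$ fixing $s$. Conjugating by $J_s$ turns it into a Euclidean isometry, and a suitable positive power has linear part within $\theta$ of the identity. We thus have parabolic elements $g_s$ and a constant $\ell=\ell(\theta)$ such that
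\begin{equation}\label{eq:screw}
|J_sg_sJ_s^{-1}z-z|\le\theta|z|+\ell\qquad(z\in\R^D).
\end{equation}
In the upper half-space model, $J_sg_sJ_s^{-1}$ moves $(z,t)$ by hyperbolic distance at most $(\theta|z|+\ell)/t$. Choose $\theta$ with $4\theta/\eta<\epsilon_0/2$, and then $L\ge N$ with $2\ell/L<\epsilon_0/2$.

By restarting at the last visit to $F$, it suffices to show that there are finitely many weak expansions $x_0,\dots,x_n$ with $x_0=s\in F$ and $x_1,\dots,x_n\notin F$.

We first claim that $d(x_i,F)\ge1/L$ for all $i\ge1$. If not, let $m$ be the first index at which this fails, and take $s'\in F$ with $|x_m-s'|<1/L$. Consider the point $P=(x_m,1/L)$ of the upper half-space. Its image $J_{s'}P=(z,t)$ has $|z|\le t$ and $t\ge L/2$. So $g_{s'}$ moves $P$ by at most $\theta+2\ell/L<\epsilon_0$.

On the other hand, by \eqref{eq:mvt} the map $J_sM_mJ_{x_m}^{-1}$ is a similarity of ratio $\Pi_m^{-2}$, and it sends $0$ to $J_sc_m$. Since $J_{x_m}P=(0,L)$, we get
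\[
J_sM_mP=(J_sc_m,\,L\Pi_m^{-2}).
\]
Here $|J_sc_m|=\rho(0,m)$. By Corollary \ref{cor:runs}(2), $M_m^{-1}g_sM_m$ moves $P$ by at most $4\theta/\eta+\ell/L<\epsilon_0$. This element is parabolic and fixes $x_m$. By (F3) we have $x_m=s'\in F$, a contradiction. The claim follows.

Corollary \ref{cor:runs}(2) now gives $\Pi_i^2\rho(0,i)\le4L/\eta$ for all $i\le n$. Choose a new parabolic element $g$ fixing $s$, satisfying \eqref{eq:screw} with constants $\theta',\ell'$ where $4L\theta'/\eta\le\kappa/2$. The functions $h_i$ and $gh_i$ have different centers, since $c_i\neq s$, and both take the value $\Pi_i$ at $s$. By separation and \eqref{eq:J},
\[
\kappa\le[h_i,gh_i]=\Pi_i^2|J_sgc_i-J_sc_i|\le\theta'\Pi_i^2\rho(0,i)+\ell'\Pi_i^2\le\frac\kappa2+\ell'\Pi_i^2.
\]
Thus the $\Pi_i$ are uniformly bounded below, and the $\rho(0,i)$ are uniformly bounded above. The points $J_sc_i$ are $\kappa$-separated by \eqref{eq:rho}, so $n$ is bounded. Finally, $|a_i0|\le1+1/\Pi_n$, so the digits come from a finite set.
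\end{proof}

\subsection{Constructing a block}

We now prove Lemma \ref{lemma:block}, with $\lambda=1-\eta$. The orbit $\Zee0$ is locally finite, $F^*$ is finite, and $|T_ax|=d(\iota x,a0)$. Hence there is $\delta\in(0,1)$ such that, for all $a\in\Zee$,
\begin{equation}\label{eq:shadow}
s\in F^*\setminus\{0\},\quad|x-s|<\delta,\quad|T_ax|<1\qquad\Longrightarrow\qquad|T_as|\le1.
\end{equation}
Let $\beta\in(0,1]$ be the product of the norms of the non-zero points of $F^*$. Consider an expansion of a point $x_0$.

If $d(x_0,F)\ge\beta\delta/2$, then Corollary \ref{cor:runs}(1) gives a bounded index $e$ with $|x_e|\le1-\eta$. Since $q_i\ge\kappa$ for $i\ge1$, we may take $m=e+1$.

Otherwise, choose $s\in F$ with $\epsilon:=|x_0-s|<\beta\delta/2$. Note that $\epsilon>0$, because $|x_0|<1$. Put $s_i=M_i^{-1}s$. Let $e\geq1$ be the first index with $s_e=0$ or $|x_e-s_e|\ge\delta$, allowing $e=\infty$ for the moment. By \eqref{eq:shadow} and induction, $s_0,\dots,s_i$ is a weak expansion, and so $s_i\in F^*$, for every finite $i\le e$.

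A value $s_i$ with $|s_i|<1$ cannot recur at an index $j$ with $i<j\le e$. If it did, $M_j^{-1}M_i$ would fix the parabolic fixed point $s_i$ with derivative greater than $1$, contrary to (F2). Thus at most $\#F^*$ indices $i<e$ have $|s_i|<1$, and
\[
\beta\le h_i(s)\le1\qquad(i\le e).
\]

Put $z_i=J_sc_i$ and $\xi=J_sx_0$. The $z_i$ are distinct points of
\[
Y_s=\{J_sM\infty:M\in\Mod,\ M^{-1}s\in F^*\}.
\]
By (F2), conjugation by $J_s$ turns the stabilizer of $s$ into a discrete group of Euclidean isometries, and $Y_s$ is a union of at most $\#F^*$ of its orbits. By \eqref{eq:J},
\[
|z_{i+1}-z_i|\le\beta^{-2},\qquad|z_i-\xi|=\frac{\Pi_i}{\epsilon\,h_i(s)},\qquad|z_i-z_0|=\frac{q_i}{h_i(s)}.
\]
In particular, the distance to $\xi$ decreases at every step with $|s_i|=1$. Lemma \ref{lemma:descent}, applied to the finitely many sets $Y_s$, gives a constant $c>0$ with
\[
ci\le|z_i-z_0|\le\frac2{\beta\epsilon}\qquad(i\le e).
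\]
Therefore $e\le2/(c\beta\epsilon)$, and $q_i\ge\beta ci$ for $i\le e$.

Under either stopping condition we have $|x_e|\le|x_e-s_e|/\delta$. By \eqref{eq:mvt}, $|x_e-s_e|=\epsilon/(\Pi_eh_e(s))$. Hence
\[
\Pi_{e+1}=\Pi_e|x_e|\le\frac\epsilon{\beta\delta}<\frac12<\lambda.
\]
Together with the bound on $e$, this shows that $(e+1)\Pi_{e+1}\le4/(c\beta^2\delta)$. So $m=e+1$ has the required properties.\qed

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Apply Lemma \ref{lemma:block} to successive tails of the expansion. We obtain $0=m_0<m_1<\cdots$ with
\[
\Pi_{m_{j+1}}\le\lambda\Pi_{m_j},\qquad m_{j+1}-m_j\le\frac C{\Pi_{m_{j+1}}},
\]
and $[h_{m_j},h_n]\ge(n-m_j)/C$ for $m_j\le n<m_{j+1}$. Given $n\ge1$, choose $j$ with $m=m_j\le n<m_{j+1}$. Summing a geometric series gives
\[
m\le\frac C{(1-\lambda)\Pi_m}\le\frac C{(1-\lambda)\Pi_n}=\frac C{1-\lambda}\cdot\frac{\rho(0,n)}{q_n}.
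\]
For the unfinished block, \eqref{eq:rho}, \eqref{eq:rho2}, and the triangle inequality give
\[
\frac{n-m}C\le\Pi_m^2\rho(m,n)\le\Pi_m^2\rho(0,m)+\Pi_m^2\rho(0,n)\le m+\lambda^{2j}\rho(0,n).
\]
Combining these, we find a constant $C'$ such that
\[
n\,d(x_0,c_n)=\frac n{\rho(0,n)}\le C'\left(\frac1{q_n}+\lambda^{2j}\right).
\]
By Lemma \ref{lemma:q}, the right side is at most $C'(\kappa^{-1}+1)$ and tends to $0$. Since $M_n0=c_{n+1}$, the theorem follows.
\end{proof}

In view of Lemma \ref{lemma:integral}, this also proves Theorem \ref{thm:DA}.

\section{Proof of Theorem \ref{thm:sharp}}

The standard CF on $\R^D$ contains the one on $\R$, and the standard CF on $\X^D_k$ for $k\ne\R$ contains the one on $\X^1_\CC$. It is therefore enough to treat $\R$ and $\X^1_\CC$. We identify digits with lattice points.

\subsection{Model walks}

For each integer $R\ge2$ we describe a lattice walk $z_0=0,z_1,\dots$ with steps of length $1$, along which the distance to a target $\xi_R$ is positive and strictly decreasing. In both cases $\xi_R\to\infty$. In $\R$, take the walk $0,1,\dots,R$ and $\xi_R=2R$.

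In $\X^1_\CC$, use coordinates $(\zeta,t)\in\CC\times\R$, where $u=(1+\ii)\zeta$ and $v=|\zeta|^2+\ii t$. The lattice is $\Z[\ii]\times\Z$, and
\[
d\bigl((\zeta,t),(\zeta',t')\bigr)^4=|\zeta'-\zeta|^4+\bigl(t'-t-2\Im(\bar\zeta\zeta')\bigr)^2.
\]
Take $\xi_R=(R+R\ii,0)$ and the walk of length $4R$ given by
\[
(0,0),\quad(1,0),(1,-1),\dots,(1,-2R),\quad(1+\ii,2-2R),\dots,(1+\ii,-1),(1+\ii,0).
\]
At the points $(0,0)$, $(1,t)$, and $(1+\ii,t)$, the fourth power of the distance to $\xi_R$ is, respectively,
\[
4R^4,\qquad(2R^2-2R+1)^2+(t+2R)^2,\qquad4(R-1)^4+t^2.
\]
It decreases at each vertical step. At the two horizontal steps it decreases because
\[
(2R-1)(4R^2-2R+1)>4R^2,\qquad(2R-1)(4R^2-6R+3)>4(R-1)^2.
\]
The endpoint of the walk does not depend on $R$. Thus Lemma \ref{lemma:descent} has no analogue in the Heisenberg group.

\subsection{Inserting the walks into an expansion}

A \emph{chain} is a sequence $h_0=\one$, $h_1=|\cdot|$, $h_2,\dots$ in $\Orb$ with $[h_i,h_{i+1}]=1$. By the descriptions of $\Orb$ in the proof of Lemma \ref{lemma:integral}, the members of $\Orb$ having bracket $1$ with $\one$ are exactly the functions $d(\cdot,a)$ for lattice points $a$.

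Every infinite chain therefore comes from a sequence of digits. Indeed, if $h_{i+1}=M_i\iota^{-1}\one$, then $h_{i+2}=M_i\iota^{-1}d(\cdot,a)$ for a lattice point $a$. Taking $a_{i+1}=a$ gives $h_{i+1}=M_{i+1}\one$ and $h_{i+2}=M_{i+1}\iota^{-1}\one$. These digits are an expansion of any point $x_0$ at which $h_i(x_0)$ strictly decreases.

Suppose that we have a finite chain $h_0,\dots,h_m$ and a closed ball $E$ on which $h_0>\dots>h_m>0$. We can start with $m=1$. Choose a point $\sigma$ with rational coordinates in the interior of $E$.

Both lattices have covering radius at most $2^{-1/4}$. So if $h_j=M\one$ and $h_j(\sigma)>0$, we can extend the chain by $h_{j+1}=Md(\cdot,a)$, with $a$ nearest to $M^{-1}\sigma$, and obtain $h_{j+1}(\sigma)\le2^{-1/4}h_j(\sigma)$. The numbers $h(\sigma)^4$, $h\in\Orb$, are rationals with a common denominator. We therefore reach $p\ge m$ with $h_p(\sigma)>0=h_{p+1}(\sigma)$. Choose $g\in\Mod$ with $g\one=h_{p+1}$ and $g|\cdot|=h_p$. Then $g\infty=\sigma$.

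Now discard $h_{p+1}$, and continue from $h_p$ along a model walk, setting $h_{p+i}=g\,d(\cdot,z_i)$. As $R\to\infty$ we have $g\xi_R\to\sigma$. For large $R$, the point $g\xi_R$ is thus interior to $E$, and the whole extended chain is positive and strictly decreasing there. The center of its last member is a convergent $M_n0$.

In $\R$ we have $n=p+R-1$, and $d(g\xi_R,M_n0)=|g(2R)-g(R)|$ is asymptotic to a positive multiple of $1/R$. This exceeds $\psi(n)/n$ for large $R$. In $\X^1_\CC$ we have $n=p+4R-1$, and $d(g\xi_R,M_n0)$ tends to $d(\sigma,g(1+\ii,0))>0$. This exceeds $\psi(n)$ for large $R$.

Fix such an $R$, and choose a closed ball inside $E$, centered at $g\xi_R$, on which all of these strict inequalities persist. Repeating the construction gives an infinite chain and nested compact balls. A point common to all the balls has the required expansion.\qed

\section{Proof of Theorem \ref{thm:nondiscrete}}

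\subsection{Convergence up to radius $1/\sqrt2$}

We use only Section \ref{sec:horoballs}. The argument is a metric form of the classical method of tail sequences \cite{LW}. Put $\ell_n=\rho(n,n+1)$. By \eqref{eq:rho2}, $\ell_{n+1}/\ell_n=|x_n|^{-1}|x_{n+1}|^{-1}\ge2$. For $\Delta_n=\ell_n-\rho(0,n)$, the triangle inequality then gives
\[
\Delta_{n+1}\ge\Delta_n,\qquad\rho(0,n+1)\ge\Delta_n.
\]
If $\rho(0,n)$ had a bounded subsequence, the monotone sequence $\Delta_n$ would tend to infinity, and then so would $\rho(0,n)$, a contradiction. Hence $\rho(0,n)\to\infty$, which proves (1).

\subsection{Sharpness of the radius}

Both counterexamples are instances of Thiele oscillation \cite{LW}. Suppose that an expansion has period $p$, in both its digits and its remainders, and that $M_p\infty=\infty$. Then $c_{jp}=\infty$ for all $j$. On the other hand $\rho(0,jp+1)=\ell_{jp}\to\infty$, so $c_{jp+1}\to x_0$. Such an expansion diverges.

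Choose a rational $t$ with $1/\sqrt2<t<\min(r,1)$. Since $t/(1-t^2)>1/t$, for large $p$ the number
\[
y=(t+t^3+\dots+t^{2p-3})^{-1}
\]
is less than $t$. Let $(x_n)$ have period $p$, with $x_0=\dots=x_{p-2}=t$ and $x_{p-1}=-y$. The digits $a_n=-1/x_{n-1}-x_n$ take finitely many rational values, so they lie in a lattice. The numbers $v_n=1/(M_n^{-1}\infty-x_n)$ satisfy $v_0=0$ and $v_{n+1}=x_n(1+x_nv_n)$. Thus $v_{p-1}=1/y$ and $v_p=0$. So $M_p\infty=\infty$, which proves (2).

\subsection{A divergent nearest-point algorithm}

Let
\[
w=\frac1{10}+\frac52\ii,\qquad\alpha^2=\frac{1+w}{2w},\qquad\Zee=\alpha(\Z+w\Z).
\]
The triangle with vertices $0,1,w$ is acute. The open Dirichlet domain of $\Z+w\Z$ is therefore given by
\begin{equation}\label{eq:dirichlet}
|\Re\zeta|<0.5,\qquad|\Re(\zeta\bar w)|<3.13,\qquad|\Re(\zeta(\bar w-1))|<3.53,
\end{equation}
and its radius is the circumradius $|w||w-1|/5$. The squared covering radius of $\Zee$ is
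\[
\frac{6.26\cdot7.06}{25}\cdot\frac12\sqrt{\frac{7.46}{6.26}}<0.97.
\]
Put
\[
\zeta_0=\frac{3w-1}{1-w^2},\quad\zeta_1=\frac{w(1+w)}{3w-1},\quad
\zeta_2=-\frac{2(w^2-w+2)}{(1+w)^2},\quad\zeta_3=\frac{2(1-w)}{w^2-w+2},
\]
and $(b_1,b_2,b_3,b_4)=(-w,2,-1,1-w)$, and extend both sequences with period $4$. Direct substitution shows that $\alpha^{-2}\zeta_{n-1}^{-1}-b_n=\zeta_n$. So $x_n=\alpha\zeta_n$ and $a_n=\alpha b_n\in\Zee$ satisfy $x_n=x_{n-1}^{-1}-a_n$. To three decimal places we have
\[
\begin{array}{c|rrrr}
&\zeta_0&\zeta_1&\zeta_2&\zeta_3\\\hline
\Re\zeta&-0.167&0.472&-0.391&0.096\\
\Re(\zeta\bar w)&2.544&1.984&-3.089&2.779\\
\Re(\zeta(\bar w-1))&2.712&1.511&-2.699&2.684
\end{array}
\]
All four points satisfy \eqref{eq:dirichlet}. Hence $a_n$ is the unique point of $\Zee$ nearest to $1/x_{n-1}$, and this is the expansion that the algorithm produces. The denominator of its third convergent is
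\[
a_1a_2a_3+a_1+a_3=\alpha(2w\alpha^2-w-1)=0.
\]
Thus $M_4\infty=M_30=\infty$, and the expansion diverges. This proves (3).\qed

\end{document}
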